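\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\bS}{\mathbf S}
\newcommand{\bM}{\mathbf M}
\newcommand{\bH}{\mathbf H}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\case}[1]{\medskip\noindent{\bf #1}}

\title[Passman's problem over an arbitrary field]{On Passman's problem for the conjugation action over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Passman asked when a group algebra $KG$ acts faithfully on itself by conjugation. The question is answered here, over every field $K$, for all but finitely many finite simple groups. Outside the defining characteristic the answer is the same as over $\mathbb C$, while in the defining characteristic the action is faithful only for an explicit list of families. For large $n$ and every $K$, a single conjugacy class of $S_n$ already affords a faithful $KS_n$-module, and all such classes are determined.
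\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $K$ a field. Conjugation makes $KG$ into a permutation module for $G$, called the {\it adjoint module}. Passman \cite{P} asked when this module is {\it faithful}, meaning that no nonzero element of the algebra $KG$ annihilates it. In characteristic $0$ a module is faithful when it contains every irreducible. In general it is faithful when every projective indecomposable module is a direct summand. Extending the terminology of \cite{HZ}, we call a conjugacy class {\it global over $K$} if its own permutation module is faithful. Our main result is as follows.

\begin{thm}\label{main}
Let $G$ be a nonabelian finite simple group whose order exceeds a suitable absolute constant, and let $K$ be any field.
\begin{enumerate}
\item Suppose $G$ is alternating, or is of Lie type in a characteristic different from that of $K$. Then the adjoint module is faithful if and only if $G$ is not a group $PSU_n(q)$ with $n$ coprime to $2(q+1)$.
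\item Suppose $G$ is of Lie type in characteristic $p=\operatorname{char}K$. Then the adjoint module is faithful if and only if $G$ is one of the following, where $\ep=\pm1$:
\begin{enumerate}
\item $SL_n(2)$, $Sp_{2n}(2)$ or $\Omega^+_{2n}(2)$;
\item $PSL^\ep_n(p)$ with $n\mid p-\ep$; \ $P\Omega^\ep_{2n}(p)$ with $4\mid p^n-\ep$; \ $E_6^\ep(p)$ with $3\mid p-\ep$; \ or $PSp_{2n}(p)$, $\Omega_{2n+1}(p)$, $E_7(p)$ with $p$ odd;
\item a group of type $E_8$, $F_4$, ${}^2F_4$ or ${}^2G_2$, or of type $G_2$ with $p$ odd.
\end{enumerate}
\end{enumerate}
\end{thm}

For the symmetric groups we find all the global classes. By convention, $0$ divides no positive integer.

\begin{thm}\label{sym}
Let $n$ exceed a suitable absolute constant, and let $K$ have characteristic $\ell\geq0$. The class of $S_n$ indexed by $\lambda$ is global over $K$ if and only if
\begin{enumerate}
\item the parts of $\lambda$ are odd, distinct and not divisible by $\ell$;
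\item there are at least two parts, and at least three if $\ell\mid n$; and
\item when $\ell=2$, no part equals $3$ or $5$.
\end{enumerate}
Such a $\lambda$ always exists, so the adjoint module of $KS_n$ is faithful.
\end{thm}

The constants do not depend on $K$. We have not computed them, and the finitely many groups left over, among them the sporadic groups, are not treated.

Both theorems are known in characteristic $0$, with no restriction on size. Sundaram \cite{Su}, using a theorem of Swanson \cite{Sw}, showed that for $n\neq4,8$ the global classes of $S_n$ are given by the partitions into at least two distinct odd parts. That paper is our starting point. Heide and Zalesski \cite{HZ} treated the alternating and sporadic groups, and Heide, Saxl, Tiep and Zalesski \cite{HSTZ} the groups of Lie type. They also proved that a simple group whose complex adjoint module is faithful has a global class \cite[Theorem 1.6]{HSTZ}. We will see that this fails in positive characteristic.

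The closest earlier modular result is \cite[Theorem 3.1]{HSTZ}, on restrictions of cross-characteristic modules of classical groups to cyclic tori. The classical case of Theorem \ref{main}(1) is essentially due to those authors. We include a proof along their lines, arranged to allow the characteristic to divide the order of the torus. The families (b) and (c) also occur in the work of Guralnick and Tiep \cite{GT} on groups whose elements have eigenvalue $1$ in all defining-characteristic representations, and our use of zero weights is familiar from that subject. For modular results on eigenvalues of permutations, see \cite{KZ} and the survey \cite{Z}.

For $S_n$ we use neither symmetric functions nor general decomposition numbers. We work with the rank of a module, in the sense of Kleshchev, Larsen and Tiep \cite{KLT}, and construct idempotents that isolate one term in the sum of the powers of a cycle. In the defining characteristic, the main task is to exclude all centralisers at once, including those of order divisible by $p$.

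\section{Preliminaries}

Faithfulness of a permutation module is a rank condition on an integer matrix. Hence it depends only on $\ell=\operatorname{char}K$, and if it holds for some $\ell$ then it holds for $\ell=0$. We take $K$ algebraically closed, and all modules finite-dimensional. For $H\leq G$ put $N_H=\sum_{h\in H}h$, and say that $H$ is {\it active} on a module $V$ if $N_HV\neq0$.

\begin{prop}\label{crit}
The module $\bigoplus_i K[G/H_i]$ is faithful if and only if, for each simple module $V$, some $H_i$ is active on $V$.
\end{prop}

\begin{proof}
Let $J$ be the two-sided ideal generated by the $N_{H_i}$. As $K[G/H]\cong KG\,N_H$, the annihilator of our module is $\{a:aJ=0\}$. This is the orthogonal complement of $J$ for the nondegenerate form that sends $(a,b)$ to the coefficient of $1$ in $ab$. It vanishes exactly when $J=KG$, that is, when $J$ annihilates no simple module.
\end{proof}

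We apply this to centralisers, and use the following facts throughout.

\begin{prop}\label{basic}
Let $V$ be a $KH$-module.
\begin{enumerate}
\item If $H$ is active on a subquotient of $V$, then every subgroup of $H$ is active on $V$.
\item If $\ell\nmid|H|$, then $H$ is active if and only if $V^H\neq0$.
\item If $H$ is an active $\ell$-group, then $\dim V\geq|H|$.
\item If $H$ permutes the summands of $V=\bigoplus V_i$ and the stabiliser of $V_1$ is active on $V_1$, then $H$ is active on $V$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1) and (4), split $N_H$ into sums over cosets. In (2), $N_H/|H|$ is the projection onto $V^H$. In (3), $N_H$ spans the socle of $KH$, so $N_Hv\neq0$ implies $KHv\cong KH$.
\end{proof}

Our reference for groups of Lie type is \cite{C}. Write $G=\bG^F/Z$, where $\bG$ is simple and simply connected in characteristic $p$, $F$ is a Steinberg endomorphism, and $Z=Z(\bG^F)$. A {\it maximal torus of $G$} is a group $\bT^F/Z$, with $\bT$ an $F$-stable maximal torus. Let $X$ be the character group of $\bT$ and $\Phi$ the set of roots. Then $F$ acts on $X\otimes\mathbb R$ as $q$ times an isometry; this defines $q$, which is irrational for the Suzuki and Ree groups. The characters trivial on $\bT^F$ form the lattice $(F-1)X$.

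The word ``large'' will always refer to a bound independent of $K$. A large group of Lie type is either classical of large rank, or has bounded rank and large $q$.

\section{The ingredients of the proof}

We begin with $S_n$. For $d=3$, the following is the $3$-rank of \cite{KLT}.

\begin{defn}
Let $d\neq\ell$ be an odd prime, and $\zeta\in K$ a primitive $d$th root of unity. For a $d$-cycle $\sigma$ put $e_\sigma=d^{-1}\sum_{i=0}^{d-1}\zeta^{-i}\sigma^i$. The {\it $d$-rank} of a nonzero $KS_n$-module $V$ is the largest $r$ such that $e_{\sigma_1}\cdots e_{\sigma_r}V\neq0$ for disjoint $d$-cycles $\sigma_1,\dots,\sigma_r$. When we say simply {\it rank}, we take $d=3$ if $\ell\neq3$, and $d=5$ if $\ell=3$.
\end{defn}

The choice of cycles is immaterial, since all choices are conjugate. Let $r$ be the $d$-rank and $e=e_{\sigma_1}\cdots e_{\sigma_r}$. By maximality, a $d$-cycle disjoint from all the $\sigma_i$ acts trivially on $eV$. Consequently
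\begin{equation}\label{fix}
A_{n-dr}\text{ acts trivially on }eV,\quad\text{provided }n-dr\geq d.
\end{equation}

\begin{lem}\label{small}
For large $n$, a simple $KS_n$-module $V$ of rank at most $1$ is trivial or is $D^{(n-1,1)}$, up to tensoring with the sign module.
\end{lem}

\begin{proof}
In rank $0$ the group $A_n$ acts trivially. In rank $1$, let $\sigma$ be a $d$-cycle. By \eqref{fix}, applied to the powers of $\sigma$, the group $A=A_{n-d}$ fixes $(1-\sigma)V\neq0$ pointwise. Thus $V$ is a quotient of $K[S_n/A]$, and being self-dual it is also a submodule. So $\dim(1-\sigma)V$ is at most the number of double cosets of $A$, which is bounded independently of $n$. As $A_n$ is generated by at most $n$ conjugates of $\sigma$, we get $\dim V=O(n)$. By a theorem of James \cite{J}, for $n\geq15$ every simple module other than those listed has dimension at least $(n^2-5n+2)/2$.
\end{proof}

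\begin{lem}\label{long}
There is an absolute constant $m_0$ such that, for $m\geq m_0$, the group generated by an $m$-cycle is active on every $KS_m$-module $V$ of rank $r\geq2$.
\end{lem}

\begin{proof}
Let the cycle be $c:x\mapsto x+1$ on $\Z/m$, and write $\sigma+h$ for $c^h\sigma c^{-h}$. With $e=\prod_{i=1}^re_{\sigma_i}$ we have $ec^he=e\,(\prod_ie_{\sigma_i+h})\,c^h$. This annihilates $V$ in each of two situations:
\begin{enumerate}
\item[(i)] some $\sigma_i+h$ is disjoint from all the $\sigma_j$ (by maximality of $r$);
\item[(ii)] some $\sigma_i+h$ equals some $\sigma_j^{-1}$ (since $e_\sigma e_{\sigma^{-1}}=0$).
\end{enumerate}
We will choose the $\sigma_i$ so that (i) or (ii) holds for every $h\neq0$. Then $eN_{\langle c\rangle}e$ acts on $V$ as $e$, which proves the lemma.

Suppose $8d^2r\leq m$. Put $L=2dr$, so that $m\geq4dL$. For $i<r$ let $\sigma_i$ have support $[(i-1)d,id)$, and let $\sigma_r$ have support $\{L,3L,\dots,(2d-1)L\}$. If $h\neq0$ and $\sigma_1+h$ meets some $\sigma_j$, then modulo $m$ either $0<|h|<L/2$, or $h$ is within $d$ of a point of $\sigma_r$. In the first case $\sigma_r+h$ is plainly disjoint from all the $\sigma_j$. In the second its points lie within $d$ of $\{2L,4L,\dots,(4d-2)L\}$, and the same is true. So (i) holds for all $h\neq0$.

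Now suppose $8d^2r>m$. It is enough to find $O(\sqrt m)$ disjoint cycles that give (ii) for all $h\neq0$, since for large $m$ they can be completed to $r$ disjoint cycles. Put $s=\lceil\sqrt m\,\rceil$ and $\tau=(0,s,\dots,(d-1)s)$. Take the cycles $\tau+x$ for $0\leq x<s$, and the cycles $\tau^{-1}+y$ for all multiples $y$ of $s-1$ in $[ds,m-ds]$. The former partition $[0,ds)$. The latter avoid this interval, and reduction modulo $s-1$ shows that they are pairwise disjoint. The differences $y-x$ give (ii) for $ds\leq h\leq m-(d+1)s$.

There remain $O(\sqrt m)$ values of $h$. For each, choose points $x_1,\dots,x_d$ in turn so that $x_i$ and $x_i+h$ are both unused, and add the cycles $\rho=(x_1,\dots,x_d)$ and $\rho^{-1}+h$. This is possible because only $O(\sqrt m)$ points are ever in use.
\end{proof}

Short cycles need other arguments, which are given in Section 4.

\begin{lem}\label{short}
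There is an absolute constant $m_1$ with the following property. Let $m$ be odd and not divisible by $\ell$, with $m\neq3,5$ if $\ell=2$. If $N\geq m+m_1$, an $m$-cycle has a nonzero fixed vector in every nonzero $KS_N$-module.
\end{lem}

The exclusion of $3$ and $5$ is necessary. Indeed, a basic spin representation of a double cover of $S_N$ restricts to the preimage $SL_2(5)$ of $A_5$ as a sum of two-dimensional irreducibles. In these, elements of orders $3$ and $5$ have no eigenvalue $1$. A composition factor modulo $2$ is therefore a $KS_N$-module on which $3$-cycles and $5$-cycles have no fixed vectors.

\medskip\noindent
{\bf Proof of Theorem \ref{sym}:} Let $C$ be the centraliser of an element of type $\lambda$. It is active on the trivial and sign modules exactly when $\ell\nmid|C|$ and $C\leq A_n$. This is Condition (1), which we now assume. Thus $C$ is the direct product of the groups generated by the $k$ cycles. The permutation module $K^n$ has composition factors $D^{(n-1,1)}$ and one trivial module, or two if $\ell\mid n$. Since $\dim (K^n)^C=k$, the group $C$ is active on $D^{(n-1,1)}$ and its sign twist exactly when (2) holds. We have just seen that (3) is necessary.

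Assume (1)--(3). By Lemma \ref{small}, it remains to find a $C$-fixed vector in a simple module $V$ of rank at least $2$. The parts are distinct, so $\lambda_1\geq\sqrt n$ is large. Choose disjoint $d$-cycles $\sigma_1,\sigma_2$ inside the support of the longest cycle, and put $e=e_{\sigma_1}e_{\sigma_2}$. Starting from $eV\neq0$, take successively the fixed spaces of the cycles of lengths $\lambda_2,\dots,\lambda_k$. Before the step for $\lambda_i$ we have a nonzero module for the symmetric group on the unused points, of which there are at least $\lambda_i+\lambda_1-2d$. By Lemma \ref{short} the next fixed space is nonzero.

Hence the common fixed space $V'\leq V$ of these $k-1$ cycles satisfies $eV'\neq0$. It is thus a $KS_{\lambda_1}$-module of rank at least $2$, and Lemma \ref{long} gives $V^C\neq0$.

For existence, pick $a\in\{7,11\}$ with $a\neq\ell$, and let $n'$ be whichever of $n-a$, $n-a-1$ is even. Some $b\in\{13,15,17\}$ has $\ell\nmid b(n'-b)$, since these three numbers are distinct modulo any odd prime. Take the parts $n'-b$, $b$, $a$, together with $1$ if $n$ is even. \qed

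\begin{cor}\label{alt}
For large $n$, the group $A_n$ has a global class over every field.
\end{cor}

\begin{proof}
The centraliser $C\leq A_n$ just constructed is normalised by an odd permutation $g$, namely an involution that reverses the $a$-cycle. For a simple $KA_n$-module $V$, the induced module $V\oplus gV$ has a $C$-fixed vector, and $g$ interchanges the two fixed spaces. Hence $V^C\neq0$.
\end{proof}

We turn to groups of Lie type. A classical group $G$ is the quotient by scalars of $S=SL(W)$, $SU(W)$, $Sp(W)$ or $\Omega(W)$. We may assume that $\dim W$ is at least $2,3,4,7$ respectively, and that $q$ is odd for orthogonal spaces of odd dimension. In the linear case write $W=U\oplus Y$ with $\dim Y=1$. Otherwise write $W=(U\oplus U')\perp Y$, with $U,U'$ totally singular and $Y$ anisotropic. Identify $U$ with an extension $E$ of the field of scalars. Let $T_0$ consist of the elements of $S$ that preserve the summands and act on $U$ as multiplication by some $t\in E^\times$. We write such an element as $(t,y)$, where $y$ is its action on $Y$. The image of $T_0$ is a maximal torus of $G$.

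\begin{lem}\label{tori}
If the rank is bounded and $q$ is large, every maximal torus of $G$ is the centraliser in $G$ of an element. The same holds for the image of $T_0$ in every large classical group.
\end{lem}

\begin{proof}
For bounded rank, the least length of a nonzero vector in $(F-1)X$ tends to infinity with $q$. So the roots, and their nonzero differences, restrict to characters of $\bT^F$ of large order. Hence the roots take distinct values, all different from $1$, at some $t\in\bT^F$. An element conjugating $t$ into $tZ$ normalises $C_{\bG}(t)^\circ=\bT$ and fixes each root, so it lies in $\bT$.

Now let $n=\dim W$ be large. Consider $x=(t,y)$ with $y$ scalar. Here $t$ can range over a subgroup of $E^\times$ of index at most $q+1$. The remaining eigenvalues $t'$ of $x$ are those of $y$ and certain powers $t^{\pm q^j}$. There are at most $n^2$ equations $t=zt'$ with $z\in Z(S)$, and each has at most $|E|^{1/2}+1$ solutions $t$. So we may choose $t$ satisfying none of them. Then $x$ is not conjugate to $zx$ for $z\neq1$. Also $t$ is a simple eigenvalue, as are its Galois conjugates and their duals, whence $C_S(x)=T_0$.
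\end{proof}

The next two propositions are proved in Sections 5 and 6.

\begin{prop}\label{cross}
Let $G$ be a large simple group of Lie type, other than $PSU_n(q)$ with $n$ coprime to $2(q+1)$, and let $\ell\neq p$. Then some centraliser in $G$ is active on every nontrivial simple module.
\end{prop}

\begin{prop}\label{defining}
Let $G$ be a large simple group of Lie type, and let $\ell=p$. If $G$ is listed in Theorem \ref{main}(2), then each simple module admits an active centraliser. Otherwise there is a nonzero module on which no centraliser is active.
\end{prop}

\noindent
{\bf Proof of Theorem \ref{main}:} By the classification of finite simple groups, $G$ is alternating or of Lie type, and Corollary \ref{alt} covers the former. For $PSU_n(q)$ with $n$ coprime to $2(q+1)$, the complex adjoint module omits the irreducible of degree $(q^n-q)/(q+1)$ \cite[Theorem 1.1]{HSTZ}. So the adjoint module is faithful in no characteristic. In any $G$ of Lie type, the centraliser of a regular unipotent element is a $p$-group, and so is active on the trivial module when $\ell\neq p$. The theorem now follows from Propositions \ref{crit}, \ref{cross} and \ref{defining}. \qed

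\section{Proof of Lemma \ref{short}}

Let $V$ be the module and $c$ the cycle. If $m\geq m_0$ and $N\geq m+5$, apply Lemma \ref{long} when $V$ has rank at least $2$, and \eqref{fix} otherwise. We may therefore fix $m\geq3$ and take $N$ large in terms of $m$. Suppose that $c$ has no fixed vector. By \eqref{fix}, the $d$-rank of $V$ is then large for each odd prime $d\leq m$ with $d\neq\ell$. Let $\chi$ denote the Brauer character of $V$ (the ordinary character if $\ell=0$), divided by $\dim V$.

\case{Case 1: $m=3$ or $5$.} Here $\ell\neq2,m$. The tables \cite{At,MAt} show that every irreducible character $\varphi$ of $A_7$ in such a characteristic has $\varphi(1)+(m-1)\varphi(c)>0$. This quantity is $m$ times the dimension of the fixed space, a contradiction.

\case{Case 2: $m$ is composite and $m\neq9$.} Write $m=db$, where $d$ is the largest prime factor. Then $c^b$ is a product of $b$ disjoint $d$-cycles, which $c$ permutes cyclically. Label their joint eigenspaces by the exponents $(x_1,\dots,x_b)\in(\Z/d)^b$ of $\zeta$. Since the $d$-rank is large, every tuple with nonzero entries occurs.

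We choose such a tuple with sum $0$ that is fixed by no nontrivial cyclic shift. For $d\geq5$ take $(1,\dots,1,x,y)$ with $x+y=2-b$, $x\neq0,1$ and $y\neq0$. For $d=3$, the integer $b\geq9$ is a power of $3$, and we take $(1,\dots,1,2,2,2)$. The stabiliser of this eigenspace in $\langle c\rangle$ is $\langle c^b\rangle$, which acts trivially on it. Proposition \ref{basic}(4) gives a fixed vector of $c$.

\case{Case 3: $m=9$.} Let $\sigma_1,\sigma_2,\sigma_3$ be disjoint $3$-cycles. If $\sigma_3$ has a fixed vector in $e_{\sigma_1}e_{\sigma_2}V$, the argument of Case 2 applies to the tuple $(1,2,0)$. Otherwise replace $V$ by this nonzero $KS_{N-6}$-module, on which no $3$-cycle has a fixed vector.

Three disjoint $3$-cycles, again called $\sigma_i$, now have eight joint eigenspaces of equal dimension. So $\chi(\sigma_1\sigma_2\sigma_3)=-1/8$. Let $\pi$ have order $3$ in a copy of $S_3$ that permutes the $\sigma_i$. It is conjugate to $\sigma_1\sigma_2\sigma_3$, and it stabilises only the eigenspaces $(1,1,1)$ and $(2,2,2)$. As $\chi(\pi)<0$, it acts nontrivially on one of them. This space is $S_3$-stable, so $\pi$ has both eigenvalues $\zeta,\zeta^2$ on it. Hence the $9$-cycle $\sigma_1\pi$ has eigenvalue $1$.

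\case{Case 4: $m\geq7$ is prime, and $m-1$ has a prime factor $a\neq\ell$.} Put $k=(m-1)/a$. The normaliser of $\langle c\rangle$ in $S_m$ contains a product of $k$ disjoint $a$-cycles that moves each of the $m-1$ eigenspaces of $c$. This remains so if we multiply it by $a$-cycles disjoint from $c$. Hence $\chi$ vanishes on products of $j$ disjoint $a$-cycles whenever $k\leq j<N/a$.

We claim that for $1\leq j\leq m$ this value tends to $0$ as $N\to\infty$, uniformly in $V$ and $K$. Take $M$ such products $g_1,\dots,g_M$ with disjoint supports, where $ajM<N$. On the abelian group they generate, $\chi$ is the expectation of a random linear character $\psi$. Put $Y=M^{-1}\sum_i\operatorname{Re}\psi(g_i)$. In the expansion of $Y^{2k}$, each term with $2k$ distinct indices has expectation zero. So
\[
\chi(g_1)^{2k}=(\mathbb EY)^{2k}\leq\mathbb E(Y^{2k})\leq\tbinom{2k}{2}/M,
\]
which proves the claim.

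It follows that each joint eigenspace of $m$ disjoint $a$-cycles has dimension $(a^{-m}+o(1))\dim V$. These cycles are permuted cyclically by a product $\pi$ of $a$ disjoint $m$-cycles, and $\pi$ stabilises only $a$ of the eigenspaces. Thus $|\chi(\pi)|\leq a^{1-m}+o(1)$. On the other hand, the cycles of $\pi$ have no eigenvalue $1$, and their $(m-1)^a$ joint eigenspaces have equal dimension. So $|\chi(\pi)|=(m-1)^{-a}$. This is impossible for large $N$, because $a^{m-1}>(m-1)^a$ when $m-1\geq6$ and $2\leq a<m-1$.

\case{Case 5: $\ell=2$ and $m\geq17$ is a Fermat prime.} This is the only remaining case. Let $c$ be $x\mapsto x+1$ on $\Z/m$, and regard $t_x=(x,x+1)$ as an edge. We will find disjoint sets $A,B\subset\Z/m$ such that $A-B$ contains every nonzero residue, and each component of the graph $\{t_x:x\in A\cup B\}$ is a single edge or a path of two edges, one from each set. Given these, put
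\[
u=\prod_{x\in A}(1+t_x),\qquad v=\prod_{x\in B}(1+t_x).
\]
The factors within each product commute, and $(1+t_x)^2=0$. So $uc^hv=0$ for $h\in A-B$, and $uN_{\langle c\rangle}v=uv$.

Enlarge each single edge to a triple, using points outside the cycle. As $V$ has large $3$-rank, its restriction to the resulting product of copies of $S_3$ has as a composition factor the tensor product of their two-dimensional simple modules. On such a two-dimensional module, $1+t$ and $(1+t)(1+t')$ are nonzero for distinct transpositions $t,t'$. Therefore $uvV\neq0$, and $\langle c\rangle$ is active.

For $m=17$ take $A=\{\pm1,\pm6\}$ and $B=\{\pm2,\pm4,\pm7\}$. Otherwise $m=3r+2$ with $r\geq6$. Let $I=\{0,1,3\}$ and $J=\{0,\dots,r-1\}\setminus I$, and take
\[
A=(3I+1)\cup3J,\qquad B=3I\cup(3J+1).
\]
Multiplication by $3^{-1}=r+1$ carries $A-B$ to the union of the sets
\begin{align*}
J-I&\supseteq[1,r-1],& I-I+r+1&=[r-2,r+4],\\
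J-J+2r+1&=[r+4,3r-2],& I-J&\supseteq[2r+3,3r+1].
\end{align*}
These cover all nonzero residues, and the proof is complete. \qed

\section{Proof of Proposition \ref{cross}}

Let $V$ be a nontrivial simple module. We show that one of the tori in Lemma \ref{tori}, chosen independently of $V$, is active. Each time we apply Proposition \ref{basic}(4) to the eigenspaces of an abelian $p$-group normalised by the torus. Since $G$ is simple, any nontrivial such group has a nontrivial character occurring in $V$.

\case{Case 1: Linear groups.} The element $(t,y)\in T_0$ acts on the unipotent group $\operatorname{Hom}(Y,U)\cong E$ as multiplication by $ty^{-1}$. So the stabiliser of a nontrivial character consists of scalars.

\case{Case 2: The other classical groups.} Let $Q$ be the unipotent radical of the stabiliser of $U$, and let $A\leq Z(Q)$ be the subgroup acting trivially on $U\oplus Y$. The characters of $A$ correspond, equivariantly, to the Hermitian, quadratic or alternating forms on $U$, according as $S$ is unitary, symplectic or orthogonal. The set of forms occurring in $V$ is stable under $T_0$ and $SL(U)$. If $\dim U\geq2$, then $SL(U)$ fixes no nonzero form of the relevant kind.

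We use a theorem of Siemons and Zalesski (\cite{SZ}; see \cite[Lemma 2.7]{HSTZ}). Apart from finitely many $U$, if a group between $PSL(U)$ and $PGL(U)$ acts on a set with $PSL(U)$ acting nontrivially, then each cyclic subgroup has a regular orbit. Apply this to the lines spanned by the occurring forms. We obtain a form $\beta\neq0$, with $V_\beta\neq0$, whose stabiliser $H$ in $T_0$ acts on $U$ by scalars $z$. (This is automatic if $\dim U=1$.) Such a scalar satisfies $z^{q+1}=1$ in the unitary case and $z^2=1$ otherwise, so the element also acts as $z$ on $U'$. If $Y=0$, then $H=Z(S)$ and we are done.

Let $Y\neq0$. Then $(z,y)\in H$ acts on $Q/A\cong\operatorname{Hom}(Y,U)$ through $zy^{-1}$. It follows that $H/Z(S)$ is cyclic, say of order $a$, and acts freely on the nonzero elements of $Q/A$. Choose $U_0\leq U$ on which $\beta$ is nondegenerate, of dimension $1$ in the unitary case and $2$ in the orthogonal case. Let $R\leq Q$ be the preimage of $\operatorname{Hom}(Y,U_0)$, and write $|R/A|=D^2$. We have $a\leq D$, as follows.
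\begin{enumerate}
\item For odd-dimensional orthogonal groups, $a\leq2$ and $D=q$.
\item For orthogonal groups of minus type, $a\leq q+1$ and $D=q^2$.
\item For $SU_n(q)$ with $n$ odd, $D=q$. The determinant condition gives $zy^{-1}=z^n$, and $\gcd(n,q+1)>1$ by hypothesis. So $a\leq(q+1)/2$.
\end{enumerate}

We finish with a count in the manner of Hall and Higman. The commutator pairing on $R/A$, followed by $\beta$, is nondegenerate, since it comes from the tensor product of the forms on $U_0$ and $Y$. So $KR$ acts on $V_\beta$ through the full algebra of $D\times D$ matrices, with a basis indexed by $R/A$. Write $V_\beta=V_1\otimes V_2$ accordingly, with $\dim V_1=D$. A generator of $H/Z(S)$ acts as $h_1\otimes h_2$, where we may arrange that $h_1^a=1$ and $h_2^a=1$. Conjugation by it permutes freely the lines spanned by the nonidentity basis elements. Hence the commutant of $h_1$ has dimension $1+(D^2-1)/a$.

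By Jordan form and the Cauchy--Schwarz inequality, a $D\times D$ matrix with minimal polynomial of degree $\delta$ has commutant of dimension at least $D^2/\delta$. If $\delta\leq a-1$ for $h_1$, we would get $(a-1)^2\geq D^2$, which is false. So $V_1$ contains the regular module of $H/Z(S)$, and therefore so does $V_\beta$. Thus $H/Z(S)$ is active on $V_\beta$.

\case{Case 3: Types $G_2$, $F_4$, $E_6$, $E_7$, $E_8$, ${}^2E_6$, ${}^3D_4$.} Let $\bT$ lie in an $F$-stable Borel subgroup. Let $\Sigma$ be the subsystem of long roots for $F_4$ with $p=2$ and for $G_2$ with $p=3$, and let $\Sigma=\Phi$ otherwise. Let $\alpha_0$ be the highest root of $\Sigma$, and put $\Psi=\{\alpha\in\Sigma:\langle\alpha,\alpha_0^\vee\rangle=1\}$. The set $\Psi\cup\{\alpha_0\}$ spans $\Z\Sigma$, because it contains a chain that starts at a simple root and reaches $\alpha_0$ by adding simple roots. Also $\Z\Sigma$ has $p$-power index in $\Z\Phi$.

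Choose $\Psi_1\subset\Psi$ containing one root from each pair $\{\alpha,\alpha_0-\alpha\}$. In the twisted cases $\alpha_0$ has odd height, and we choose the higher root of each pair, so that $\Psi_1$ is stable under the graph symmetry. Let $A\leq B\leq Q$ be the groups of $F$-fixed points in the products of the root subgroups for $\{\alpha_0\}$, $\Psi_1\cup\{\alpha_0\}$ and $\Psi\cup\{\alpha_0\}$.

Only the pairs $\{\alpha,\alpha_0-\alpha\}$ give nontrivial commutators, and their structure constants are prime to $p$ by the choice of $\Sigma$. So $B$ is abelian, and commutation is a nondegenerate $\F_q$-bilinear form on $Q/A$ with values in $A\cong\F_q$. Hence $Q$ is transitive on the characters of $B$ that extend a given nontrivial character of $A$.

Now $B$ is a direct product of additive groups of fields, one for each orbit of roots $\alpha$, on which $t\in\bT^F$ acts as multiplication by $\alpha(t)$. By transitivity, a character nontrivial on every factor occurs in $V$. Its stabiliser in $\bT^F$ lies in the kernel of each root in $\Psi_1\cup\{\alpha_0\}$, hence of every root. So it equals $Z$.

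\case{Case 4: The Suzuki and Ree groups.} In types ${}^2B_2$ and ${}^2G_2$, the torus normalising a Sylow $p$-subgroup acts freely on the nonidentity elements of the centre of that subgroup. It therefore acts freely on the nontrivial characters of the centre.

The group ${}^2F_4(2^f)$ contains $Sp_4(2^f)$, whose diagonal torus is a maximal torus of $G$ \cite{Ma}. For this subgroup, the group $A$ of Case 2 has characters indexed by binary quadratic forms. Any nonzero such form is $GL_2(2^f)$-equivalent to one that is nonzero on both basis vectors. As $p=2$, the latter has trivial stabiliser in the diagonal torus. \qed

\section{Proof of Proposition \ref{defining}}

Every simple $KG$-module is the restriction of a highest weight module $L(\lambda)$ of $\bG$, and $\lambda$ can be taken $p$-restricted if $q=p$ \cite{St}. Put $\Lambda=X/\Z\Phi$. A weight is trivial on $Z$ exactly when its class lies in $(F-1)\Lambda$, and $|Z|=|\Lambda/(F-1)\Lambda|$. Thus family (b) consists of the groups with
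\[
q=p\quad\text{and}\quad(F-1)\Lambda=0\neq\Lambda .
\]
Each nonzero class in $\Lambda$ contains a minuscule weight, which lies below all dominant weights in the class. We need the following theorem of Premet \cite{Pr}. Exclude $p=2$ in types $B,C,F_4$, and $p\leq3$ in type $G_2$. Then, for $p$-restricted $\lambda$, every dominant weight $\mu\leq\lambda$ is a weight of $L(\lambda)$.

Cases 1 and 2 treat the listed groups, and Cases 3 and 4 the others.

\case{Case 1: Families (b) and (c).} We show that every simple module has the weight $0$. A torus from Lemma \ref{tori} is then active on all of them, since its order is prime to $p$.

In (b) the prime $p$ is odd, as $G$ is large, and $\lambda$ is restricted and lies in $\Z\Phi$. So Premet's theorem applies. In (c) we have $\Lambda=0$, and by Steinberg's tensor product theorem it is enough to consider restricted $\lambda$. Premet's theorem then leaves only $F_4$ with $p=2$ and $G_2$ with $p=3$. There every simple module is a tensor product of twists, by isogenies, of simple modules whose highest weight is restricted and supported on the short simple roots \cite[\S11]{St}. These have dimensions $1,26,246,4096$ for $F_4$ and $1,7,27$ for $G_2$ \cite{L}. Weyl group orbits of nonzero weights have size divisible by $24$ and $6$ respectively, so $0$ is a weight of each.

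\case{Case 2: Family (a).} For $SL_n(2)$ and $\Omega^+_{2n}(2)$, every simple module has a zero or minuscule weight, by Premet's theorem. So it suffices to find a torus that is a centraliser, and on which some Weyl conjugate of each minuscule weight is trivial.

For $SL_n(2)$, write $n=1+2+\dots+r+s$ with $r<s\leq2r+2$. An element with irreducible diagonal blocks of these sizes has a torus as centraliser. For large $n$, every $k\leq n$ is a sum of some of the sizes. The product of the determinants of those blocks is a conjugate of the fundamental weight $\omega_k$, and it is trivial on the torus.

For the other two groups use the standard coordinates $\ep_i$. For $j=n-1,n$, let $x_j$ generate a Singer cycle $T_j$ in the standard subgroup $GL_j(2)$. The weight $\ep_1+\dots+\ep_j$ is trivial on $T_j$. In $\Omega^+_{2n}(2)$ the centraliser of $x_{n-1}$ is $T_{n-1}$, which has odd order. The weights $\ep_n$ and $\frac12(\ep_1+\dots+\ep_{n-1}\pm\ep_n)$ are trivial on it, as required.

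For $Sp_{2n}(2)$, a simple module $L$ is $L(\mu)$ or $L(\mu)\otimes L(\omega_n)$, where $\mu$ is restricted and does not involve $\omega_n=\ep_1+\dots+\ep_n$ \cite[\S11]{St}. The weight $\mu$ is also restricted for the subgroup $SO_{2n}$, and has integer coordinates. By Premet's theorem for this subgroup, $L(\mu)$ has the weight $0$ or $\ep_n$. In the first case $T_n$, the centraliser of $x_n$, is active on $L$. In the second, the fixed space of $T_{n-1}$ in $L$ is a module for the complementary $Sp_2$, and has the weight $1$ or $2$. An element of order $3$ in $Sp_2(2)\cong S_3$ therefore acts nontrivially on it, and so does a transvection $u$. Thus $T_{n-1}\times\langle u\rangle$, which is the centraliser of $x_{n-1}u$, is active on $L$.

\case{Case 3: Unlisted groups with $q\neq2$.} For a Suzuki group take the four-dimensional module. Its weights are nontrivial on every maximal torus when $q$ is large. An element that is not semisimple centralises the centre of a Sylow $2$-subgroup, which has order greater than $4$. So no centraliser is active.

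For the remaining groups $q$ is an integer. Put $\|\mu\|=\max_{\alpha\in\Phi}|\langle\mu,\alpha^\vee\rangle|$.

\begin{lem}\label{norm}
Let $L$ be a rational $\bG$-module, trivial on $Z$, all of whose weights satisfy $0<\|\mu\|<q-1$. Then no centraliser in $G$ is active on $L$.
\end{lem}

\begin{proof}
Let $x\in\bG^F$ have Jordan decomposition $su$. It is enough to find an inactive subgroup that centralises $x$. If $u=1$, take an $F$-stable maximal torus $\bT$ containing $x$. For $0\neq\xi\in X$ we have $\|(F-1)\xi\|\geq(q-1)\|\xi\|\geq q-1$. So $\bT^F$ has no fixed vector in $L$.

If $u\neq1$, then $u$ lies in the unipotent radical of an $F$-stable Borel subgroup of the connected reductive group $C_{\bG}(s)$. The highest root subgroups of the simple factors are central in this radical, and $F$ permutes them. An orbit of length $e$, suitably parametrised, gives a subgroup
\[
R=\{x_1(a)\,x_2(a^q)\cdots x_e(a^{q^{e-1}}):a\in\F_{q^e}\}
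\]
centralising $x$. If $\gamma$ is the root of $x_i$, the coefficient of $a^j$ in $x_i(a)$ shifts weights by $j\gamma$. By our bound on the weights, it vanishes on $L$ for $j>q-2$. So the elements of $R$ act by a matrix polynomial in $a$ of degree at most $(q-2)(1+q+\dots+q^{e-1})<q^e-1$. Its sum over $\F_{q^e}$ is zero.
\end{proof}

If $\Lambda=0$, then $G=G_2(q)$ with $q$ even, and the lemma applies to the six-dimensional module, whose weights have norm $2$. If $(F-1)\Lambda\neq0$, take a minuscule module whose class lies in $(F-1)\Lambda$; its weights have norm $1$.

Finally let $(F-1)\Lambda=0\neq\Lambda$, so that $p\nmid|\Lambda|$ and $q\neq p$. Here $q>4$, since $q=4$ allows only $PSL_3(4)$, $PSU_5(4)$ and $E_6(4)$. Choose minuscule weights $\omega,\omega'$ with $\omega'+p\omega\in\Z\Phi$. Every weight of $L(\omega')\otimes L(p\omega)$ has norm between $p-1$ and $p+1$. As $p+1<q-1$, the lemma applies again.

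\case{Case 4: $PSU_n(2)$ and $\Omega^-_{2n}(2)$.} In the unitary case let $\bH=GL_n$, with $\bH^F=GU_n(2)$, and let $L$ be the third exterior power of the natural module. In the orthogonal case let $\bH=\bG$, and let $L$ be a half-spin module. In both cases $L$ is a $G$-module. Suppose that the centraliser in $G$ of the image of $x\in\bG^F$ is active on $L$.

Let $\bS$ be an $F$-stable maximal torus of $C_{\bH}(x)^\circ$. Then $\bM=C_{\bH}(\bS)$ is a Levi subgroup containing $x$, with connected centre $\bS$. Let $\rho$ be its semisimple rank. By maximality of $\bS$, the connected centraliser of $x$ in $[\bM,\bM]$ is unipotent. Its dimension is at least $\rho$, so its $F$-fixed points form a $2$-group $R$ of order at least $2^\rho$. The group $(\bS^F\cap\bG)\times R$ centralises $x$, and hence is active. By Proposition \ref{basic}, there is a weight $\nu$ of $\bS$ such that
\begin{equation}\label{nu}
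\nu\text{ is trivial on }\bS^F\cap\bG,\qquad\dim L_\nu\geq2^\rho.
\end{equation}

On the natural module, $\bM$ acts as $\prod GL_{j_i}$ or as $\prod GL_{j_i}\times SO_{2r}$ with $r\geq2$. Put $r=0$ in the former case, so that $\rho=r+\sum(j_i-1)$. The space $L_\nu$ has dimension $\prod\binom{j_i}{k_i}$ for certain integers $k_i$, multiplied by $2^{r-1}$ if $r>0$. Now $\binom jk\leq2^{j-1}$, with equality only when $j=1$ or $(j,k)=(2,1)$. So \eqref{nu} forces $r=0$, and every block has $j_i=1$ or $(j_i,k_i)=(2,1)$. Let $\theta_i$ be the scalar by which $\bS$ acts on the $i$th block.

\case{Subcase 4a: The orthogonal groups.} Here $2\nu=\sum(2k_i-j_i)\theta_i$, and $F$ acts on the $\theta_i$ as twice a signed permutation. Each cycle of this permutation gives an orthogonal summand of $\F_2^{2n}$, which has minus type exactly when the cycle is negative and $j_i$ is odd. So there is a negative cycle, of length $e$ say, with $j_i=1$. It gives a cyclic subgroup of $\bS^F$ of order $2^e+1$, on which $2\nu$ is the power map with exponent $\sum_{i=0}^{e-1}\pm2^i$. This integer is odd and has absolute value less than $2^e$. So $\nu$ is nontrivial on $\bS^F$, contrary to \eqref{nu}.

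\case{Subcase 4b: The unitary groups.} Here $\nu=\sum k_i\theta_i$ with $\sum k_i=3$, and $F$ acts on the $\theta_i$ as $-2$ times a permutation. By \eqref{nu}, $\nu$ agrees on $\bS^F$ with a power $\det^c$. Hence there are integers $\xi_i$, and a permutation $\pi$ preserving the $j_i$, with
\[
k_i-cj_i=2\xi_{\pi(i)}+\xi_i\quad\text{for all }i.
\]
Along a cycle of $\pi$ the left side varies by at most $1$. Let $a$ and $b$ be the least and greatest $\xi_i$ on the cycle. The right side takes a value at most $2a+b$ and a value at least $2b+a$, so $b-a\leq1$.

If $b=a$, then $k_i\equiv cj_i\pmod3$ on the cycle. If $b=a+1$, the right side takes exactly the values $3a+1$ and $3a+2$. Then the $\xi_i$ alternate, $j_i=1$, half of the $k_i$ equal $1$, and $c\equiv2\pmod3$. Since $c$ is common to all cycles, it follows that $\sum k_i$ equals $0$, $n$ or $n/2$, according as $c\equiv0$, $1$ or $2\pmod 3$. For $n>6$ this contradicts $\sum k_i=3$. \qed

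\section{Final Remarks}

The arguments of Section 6 also show what becomes of two further theorems of \cite{HSTZ} in the defining characteristic. These concern the existence of a global class, and the tensor square of the Steinberg module $\mathrm{St}$.

\begin{thm}
Let $G$ be a large simple group of Lie type in characteristic $p=\operatorname{char}K$.
\begin{enumerate}
\item $G$ has a global class over $K$ if and only if it is listed in Theorem \ref{main}(2) and is not $Sp_{2n}(2)$.
\item Every projective indecomposable $KG$-module is a summand of $\mathrm{St}\otimes\mathrm{St}$ if and only if $G$ is listed in Theorem \ref{main}(2).
\end{enumerate}
\end{thm}

\begin{proof}
(1) Cases 1 and 2 of Section 6 used a single centraliser, except for $Sp_{2n}(2)$. In that group, an element of a global class would have a centraliser of odd order and a nonzero fixed space on the natural module. This space would be nondegenerate, so the centraliser would contain $Sp_2(2)$, a contradiction.

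(2) The module $\mathrm{St}\otimes\mathrm{St}\cong\operatorname{End}(\mathrm{St})$ is a block of $KG$, and so is a summand of the adjoint module. This gives necessity. It is projective, and its character is the average over the Weyl group of the permutation characters on the cosets of the maximal tori $T_w$ \cite[7.15.2]{DL}. The multiplicity of the projective cover of a simple module $L$ is therefore the average of $\dim L^{T_w}$. For the listed groups, Section 6 provides a maximal torus with a fixed vector in $L$; for $Sp_{2n}(2)$ it is $T_n$ or $T_{n-1}$.
\end{proof}

Thus the equivalence between faithfulness and the existence of a global class, conjectured over $\mathbb C$ in \cite{HZ}, fails for $Sp_{2n}(2)$ in characteristic $2$. For $\ell\neq p$, Proposition \ref{cross} gives a global class whenever $\ell$ does not divide the order of the torus used in Section 5. We have not determined when one exists for the remaining primes $\ell$.

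\end{document}
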